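\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\obj}{\mathtt{Obj}}
\newcommand{\opt}{\mathtt{OPT}}
\newcommand{\med}{x_{\mathrm{med}}}
\newcommand{\BI}{\textnormal{\textsc{BestFromInput}}\xspace}
\newcommand{\MI}{\textnormal{\textsc{MajorityInsert}}\xspace}
\floatname{algorithm}{Procedure}

\begin{document}

\title{Approximating the Ulam Median below Factor 2: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{Ulam median} problem we are given $m$ permutations of $[n]$, and
seek a permutation whose total Ulam distance to them is smallest. Chakraborty,
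Das and Krauthgamer proved that a $(2-\delta)$-approximation, for a tiny
constant $\delta>0$, can be found deterministically in time
$O(nm^2\log n+n^2m+n^3)$.

We give a short, self-contained proof of their theorem. It compares two
candidates through a single quantity $Q$: the best input has objective value at
most $2\,\opt-Q$, and an insertion sort by majority vote that discards cyclic
triples has objective value at most $\opt+20\,Q$. The argument involves no case
analysis, clustering or sampling. It also removes the $n^3$ term from the running
time and gives the factor $41/21<1.953$, compared with the best previous factor
of $1.968$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A standard way to summarize a data set $S$ in a metric space is by a
\emph{median}, a point $y$ of the space for which
\[
  \obj(S,y):=\sum_{x\in S}d(x,y)
\]
is as small as possible. In every metric space, the best point of $S$ itself is
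within factor $2$ of the optimum. Doing better requires some understanding of the
metric at hand.

This paper concerns the \emph{Ulam metric} on the set $\sym_n$ of permutations of
$[n]$, in which one step removes a symbol and reinserts it anywhere. This metric
is used to compare rankings, and also serves as a test case for edit distance.
Its median problem is NP-hard~\cite{FGHK25}, and it is even NP-hard to approximate
within any constant factor below $35/34$~\cite{ACC+26}.

Chakraborty, Das and Krauthgamer~\cite[Theorem~1.1]{CDK21} were the first to go
below factor $2$. For $m$ input permutations, they gave a deterministic
$(2-\delta)$-approximation, with a tiny constant $\delta>0$, in time
$O(nm^2\log n+n^2m+n^3)$. The same authors~\cite{CDK23} later obtained the factor
$1.999$ with a simpler analysis, by showing that either some input is a good
median, or a good median can be reconstructed from five suitable inputs. Jaiswal,
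Kumar and Yadav~\cite{JKY25} turned this approach into a randomized
near-linear-time algorithm. Carmel, Das and Nguyen~\cite{CDN26} simplified its
analysis further and obtained a randomized $1.968$-approximation. To our
knowledge, theirs is both the simplest argument and the best factor so far. These
three later works find the five inputs either by random sampling or by trying all
$\binom m5$ choices, and so they do not directly give the deterministic time bound
of~\cite{CDK21}.

Our contribution is a simpler proof, which establishes the theorem of~\cite{CDK21}
in the following stronger form (see Section~\ref{sec:main}).

\begin{theorem}
\label{thm:main}
For every set $S\subseteq\sym_n$ of $m$ permutations, a
$(2-\frac1{21})$-approximate median of $S$ under the Ulam metric can be computed
deterministically in time $O(nm^2\log n+n^2m)$.
\end{theorem}

The only outside result we use is that the length of a longest increasing
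subsequence of $n$ numbers can be computed in time $O(n\log n)$~\cite{Fre75}.

\subsection{Technical Overview}
\label{sec:overview}

\paragraph*{One quantity for two candidates.}
Fix an optimal median, and a shortest sequence of moves from it to each input. Let
$p_a$ be the fraction of inputs for which the symbol $a$ is moved. The optimal
objective value is $\opt=m\sum_a p_a$, and our proof revolves around the
corresponding sum of squares, $Q=m\sum_a p_a^2$.

A symbol that is moved for both of two inputs is counted twice by the triangle
inequality, although one move suffices. For two independent random inputs this
happens to $a$ with probability $p_a^2$, and hence the best input has objective
value at most $2\,\opt-Q$. On the other hand, a majority vote can get the order of
$a$ and $b$ wrong only if $p_a+p_b\ge 1/2$, and then $p_a^2+p_b^2\ge 1/8$. Disjoint
errors of the majority can therefore be charged to $Q$, which leads to a second
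candidate of objective value at most $\opt+20\,Q$. In a weighted average of the
two bounds, $Q$ cancels.

\paragraph*{Ideas taken from earlier work.}
From~\cite{CDK21} we take the plan of comparing the best input with a
majority-based order from which cycles are deleted. The sets of moved symbols, the
per-symbol counts $mp_a$, and the refined triangle inequality just described also
come from there. Using a tournament, so that only triangles need to be deleted, is
from~\cite{CDK23}. Deleting disjoint triangles is the folklore $3$-approximation
for feedback vertex set in tournaments, and our implementation of it uses the
standard fact that a new vertex either fits into a transitive tournament or closes
a triangle (see, e.g.,~\cite{DGH+10}). Averaging over pairs of inputs is used
in~\cite{CDN26}, and Lemma~\ref{lem:input} is a symbol-by-symbol version of that
step. Finally, Ailon, Charikar and Newman~\cite{ACN08} analyzed the better of an
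input and a majority-based order through a weighted average, for Kendall's tau
distance.

\paragraph*{What becomes simpler.}
The new step is Lemma~\ref{lem:majority}, which charges the errors of the majority
of \emph{all} inputs to the same sum of squares that the best input saves.

The proof in~\cite{CDK21} splits into two cases according to the number of
frequently moved symbols. One case studies shortest cycles in a supermajority
graph. The other filters, buckets and clusters the inputs, and the whole argument
balances six parameters. None of these steps is needed here.

The proofs in~\cite{CDK23,JKY25,CDN26} pass through a five-element subset of the
input. They show that a suitable subset exists when no input is good, analyze a
reconstruction from it, and then have to find it. We keep one averaging step and
one reconstruction, but there is no subset whose existence must be proved, and no
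search or sampling to analyze. This is also why the deterministic time bound is
immediate.

\subsection{Conclusion}
\label{sec:conclusion}

Going below factor $2$ for the Ulam median takes only two inequalities, each valid
for every input. The five-input approach remains useful for $k$-median, streaming
and parallel algorithms~\cite{CDK23,JKY25,CDN26}, which we do not address. A wide
gap remains between the factor $41/21$ and the hardness bound $35/34$.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Notations.}
We write $[n]=\{1,\dots,n\}$, and view a permutation in $\sym_n$ as a string that
contains each symbol of $[n]$ once. The input is $S\subseteq\sym_n$, and
$m=|S|\ge1$. Let $\opt=\min_{y\in\sym_n}\obj(S,y)$. A permutation $y$ is a
\emph{$c$-approximate median} if $\obj(S,y)\le c\cdot\opt$.

\paragraph*{The Ulam Metric.}
The distance $d(x,y)$ is the least number of moves that turn $x$ into $y$, where a
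move removes one symbol and reinserts it anywhere. Say that $x$ and $y$
\emph{agree outside} $I\subseteq[n]$ if the symbols of $[n]\setminus I$ occur in
the same order in both. Then
\begin{equation}
\label{eq:ulam}
  d(x,y)=\min\{|I| : \text{$x$ and $y$ agree outside $I$}\}.
\end{equation}
Indeed, symbols that are never moved keep their order. Conversely, if $x$ and $y$
agree outside $I$ and $a\in I$, then one move of $a$ makes them agree outside
$I\setminus\{a\}$. By~\eqref{eq:ulam}, once every symbol is renamed by its position
in $y$, a longest increasing subsequence of $x$ has length $n-d(x,y)$. Hence
$d(x,y)$ can be computed in time $O(n\log n)$.

\paragraph*{The Best Input.}
As in~\cite{CDK21}, $\BI(S)$ denotes the folklore procedure that computes all
distances between inputs and returns a permutation $y\in S$ with the least
$\obj(S,y)$.

\section{Going below Factor 2}
\label{sec:main}

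We now prove Theorem~\ref{thm:main}, giving first the algorithm and its running
time, and then the approximation factor. The algorithm computes $\BI(S)$ and
$\MI(S)$, defined next, and outputs whichever has the smaller objective value.

For distinct symbols $a,b$, say that $a$ \emph{beats} $b$, written $a\to b$, if $a$
precedes $b$ in more than $m/2$ inputs, or in exactly $m/2$ inputs and $a<b$. Thus
exactly one of $a\to b$ and $b\to a$ holds. Procedure~\ref{alg:insert} is an
insertion sort for this relation that discards the cyclic triples it meets.

\begin{algorithm}[H]
\caption{$\MI(S)$}
\label{alg:insert}
\begin{algorithmic}[1]
  \REQUIRE $S\subseteq\sym_n$.
  \ENSURE A permutation of $[n]$.
  \STATE $L\gets$ the empty list
  \FOR{$v=1,\dots,n$}
    \IF{some entry $a$ of $L$ is immediately followed by an entry $b$, with
        $v\to a$ and $b\to v$}
      \STATE remove the first such pair $a,b$ from $L$, and discard the triple
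             $\{v,a,b\}$
    \ELSE
      \STATE insert $v$ into $L$ just after the last entry that beats $v$ (at the
             front if none does)
    \ENDIF
  \ENDFOR
  \RETURN $L$, followed by the discarded symbols in any order
\end{algorithmic}
\end{algorithm}

The procedure maintains the invariant that \emph{every entry of $L$ beats all later
entries}. Removals clearly preserve it. When $v$ is inserted, no entry beaten by
$v$ is immediately followed by an entry that beats $v$. So the entries that beat
$v$ form a prefix of $L$, and $v$ beats all the others, which means that the
insertion preserves the invariant too. In particular, every discarded triple is a
cycle $v\to a\to b\to v$.

\paragraph*{Running time analysis.}
Running \BI and evaluating both candidates takes $O(m^2)$ distance computations,
for a total of $O(nm^2\log n)$ time. After tabulating the position of every symbol
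in every input in time $O(nm)$, we can test whether $a\to b$ in time $O(m)$. Each
of the $n$ iterations of \MI makes $O(n)$ such tests and list operations, so this
procedure takes $O(n^2m)$ time.

\paragraph*{Setup for the analysis.}
Fix an optimal median $\med$. For each $x\in S$, use~\eqref{eq:ulam} to fix a set
$I_x$ of $d(x,\med)$ symbols outside which $x$ and $\med$ agree. Define
\[
  p_a:=\frac{|\{x\in S: a\in I_x\}|}{m}\quad\text{for } a\in[n],
  \qquad\text{and}\qquad
  Q:=m\sum_{a\in[n]}p_a^2 .
\]
Note that $\opt=\sum_{x\in S}|I_x|=m\sum_{a\in[n]}p_a$. We bound both candidates
using the following observation.

\begin{observation}
\label{obs:cost}
If $y\in\sym_n$ agrees with $\med$ outside $I$, then
$\obj(S,y)\le\opt+m\sum_{a\in I}(1-p_a)$.
\end{observation}

\begin{proof}
Each $x\in S$ agrees with $y$ outside $I_x\cup I$, so
$d(x,y)\le|I_x|+|I\setminus I_x|$ by~\eqref{eq:ulam}. Sum over $x\in S$, noting that
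each $a\in I$ lies in $I\setminus I_x$ for exactly $(1-p_a)m$ inputs $x$.
\end{proof}

\subsection{The best input}

\begin{lemma}
\label{lem:input}
The output $y^*$ of $\BI(S)$ satisfies $\obj(S,y^*)\le 2\,\opt-Q$.
\end{lemma}

\begin{proof}
Apply Observation~\ref{obs:cost} to each $y\in S$ with $I=I_y$, and take the
average. Since a symbol $a$ lies in $I_y$ for a $p_a$ fraction of the inputs $y$,
\[
  \obj(S,y^*)\le\frac1m\sum_{y\in S}\obj(S,y)
  \le\opt+m\sum_{a\in[n]}p_a(1-p_a)=2\,\opt-Q. \qedhere
\]
\end{proof}

\subsection{The majority order}

\begin{lemma}
\label{lem:majority}
The output $z$ of $\MI(S)$ satisfies $\obj(S,z)\le\opt+20\,Q$.
\end{lemma}

\begin{proof}
Call a pair of symbols $a,b$ \emph{wrong} if $a\to b$ but $b$ precedes $a$ in
$\med$. For such a pair, at least $m/2$ inputs $x$ place $a$ before $b$, and for each
of them $I_x$ contains $a$ or $b$. Hence $p_a+p_b\ge1/2$.

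Every discarded triple contains a wrong pair, because it is a cycle and $\med$ is a
linear order. For the analysis only, take the final list $L$ and keep removing wrong
pairs from it (both symbols each time) until none is left. Call these pairs and the
discarded triples \emph{groups}. The groups are disjoint; let $I$ be their union.
The symbols outside $I$ are those still in the list. Each of them beats the later
ones and no two form a wrong pair, so $z$ agrees with $\med$ outside $I$.

Each group $T$ has at most three symbols and contains a wrong pair $a,b$. Therefore
\[
  \sum_{u\in T}(1-p_u)\le 3-(p_a+p_b)\le\frac52
  \qquad\text{and}\qquad
  \sum_{u\in T}p_u^2\ge\frac{(p_a+p_b)^2}{2}\ge\frac18 ,
\]
so the first sum is at most $20$ times the second. Adding over all groups gives
$m\sum_{u\in I}(1-p_u)\le20\,Q$, and Observation~\ref{obs:cost} completes the proof.
\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:main}.}
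The algorithm is deterministic, and its running time was bounded above. By
Lemmas~\ref{lem:input} and~\ref{lem:majority}, the objective value of its output is
\[
  \min\{\obj(S,y^*),\obj(S,z)\}
  \le\frac{20}{21}\,(2\,\opt-Q)+\frac1{21}\,(\opt+20\,Q)
  =\Big(2-\frac1{21}\Big)\opt,
\]
as required. \qed

\end{document}
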